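\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\ii{^{-1}}
\def\plpr{PL_2^+(\rr)}
\def\autf{{\rm Aut}\,F}
\def\autpf{{\rm Aut}^+F}

\begin{document}

\title[Quadratic distortion of Thompson's group $F$]{Quadratic distortion of Thompson's group $F$: a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burillo and Cleary found a subgroup $C\cong F\rtimes F$ of the automorphism group of Thompson's group $F$ whose normal factor is quadratically distorted and whose other factor is undistorted. We give a short proof of their theorem, in which both quadratic bounds come from one identity between maps of the line. It uses neither tree diagrams nor the estimate of word length by carets. By a separate argument, we show that the distortion of the inner automorphisms is also exactly quadratic in the whole of $\autf$.
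\end{abstract}

\maketitle

\section*{Introduction}

Thompson's group $F$ acts on the real line in two natural ways: one can stretch the unit interval over the whole line, or repeat it periodically. The two resulting copies $F_x$ and $F_w$ of $F$ generate a group $C=F_x\rtimes F_w$, which lies in $\autf$ as described by Brin \cite{brin}. Burillo and Cleary \cite{bc} proved that the distortion in $C$ is quadratic for $F_x$ and linear for $F_w$.

Their proof, the only earlier one we know, represents elements of $C$ by pairs of infinite trees. It attaches three caret counts to each element, follows these counts through multiplication by each generator, and converts carets to word length by a theorem of Burillo, Cleary and Stein \cite{bcs}.

Here we replace these steps with one observation: when a periodic map conjugates a power of the generator $x_1$, only its restriction to a bounded interval matters, and taking that restriction is a homomorphism from $F_w$ to $F_x$. This gives the upper bound when applied to $x_1$, and the lower bound when applied to $x_1^n$. Beyond the description of $F$ on the line, we only need to know that it is generated by its two standard generators. The proof is complete at the end of Section \ref{distortion}. Section \ref{aut} is a supplement which extends the theorem from $C$ to $\autf$.

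\section{Background on $F$ and the group $C$}

Maps are composed from right to left. Let $\plpr$ be the group of increasing piecewise-linear homeomorphisms of $\rr$ with a discrete set of breakpoints, all dyadic, and with pieces of the form $t\mapsto 2^kt+d$, where $k\in\zz$ and $d\in\zz[\frac12]$. The same conditions on homeomorphisms of $[0,1]$ define $F$; see Cannon, Floyd and Parry \cite{cfp}.

Let $\phi:(0,1)\to\rr$ send $2^{-k-1}$ to $-k$ and $1-2^{-k-1}$ to $k$ for each integer $k\ge0$, and be affine in between. The group $F_x=\phi F\phi\ii$ is the usual model of $F$ on the line (see Belk and Brown \cite{bb}). It consists of the elements of $\plpr$ which agree with an integer translation near each end of $\rr$, and its standard generators are
$$
x_0(t)=t+1,\qquad
x_1(t)=\begin{cases} t& t\le0,\\ 2t& 0\le t\le1,\\ t+1& t\ge1.\end{cases}
$$

The group $F_w$ consists of the elements of $\plpr$ which fix every integer and commute with $x_0$. Restriction to $[0,1]$ identifies it with $F$. We call its standard generators $w_0$ and $w_1$, and we need a formula only for the first:
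$$
w_0(t)=\begin{cases} 2t& 0\le t\le 1/4,\\ t+1/4& 1/4\le t\le 1/2,\\ (t+1)/2& 1/2\le t\le1.\end{cases}
$$

Since $F_w$ commutes with integer translations, it normalizes $F_x$. An element of both groups is periodic and is the identity near $\infty$, so it is trivial. Hence the two groups generate a semidirect product
$$
C=F_x\rtimes F_w,
$$
with a retraction $\pi:C\to F_w$ whose kernel is $F_x$. We write $|\cdot|_x$, $|\cdot|_w$ and $|\cdot|_C$ for word length with respect to $\{x_0,x_1\}$, $\{w_0,w_1\}$ and the union of these two sets.

\section{Truncations of periodic maps}

\begin{defn}
For $w\in F_w$ and an integer $k\ge1$, the \emph{truncation} $\tau_k(w)$ is the map which agrees with $w$ on $[0,k]$ and is the identity elsewhere.
\end{defn}

Since $F_w$ preserves $[0,k]$, each $\tau_k:F_w\to F_x$ is a homomorphism. So if $K$ is the largest of the four numbers $|\tau_k(w_i)|_x$ with $k=1,2$ and $i=0,1$, then
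\begin{equation}\label{lip}
|\tau_1(w)|_x\le K|w|_w\qquad\text{and}\qquad|\tau_2(w)|_x\le K|w|_w.
\end{equation}

\begin{prop}\label{identity}
For all $w\in F_w$ and $n\ge1$,
$$
w\,x_1^n\,w\ii=\tau_{n+1}(w)\,x_1^n\,\tau_1(w)\ii.
$$
\end{prop}

\begin{proof}
The map $x_1^n$ takes $[0,1]$ onto $[0,n+1]$, so the two sides agree on $[0,1]$. On $(-\infty,0]$ both sides are the identity. On $[1,\infty)$ both are $t\mapsto t+n$, because $x_1^n$ is this translation there and $w$ commutes with it.
\end{proof}

\section{Distortion of the two copies of $F$}\label{distortion}

\begin{thm}[Burillo and Cleary \cite{bc}]\label{main}
In the group $C$, the distortion of $F_x$ is exactly quadratic, and $F_w$ is undistorted.
\end{thm}

Here the distortion of a finitely generated subgroup $H$ in a finitely generated group $G$ is the function
$$
\delta(n)=\max\{|h|_H: h\in H,\ |h|_G\le n\}.
$$
It is quadratic if $\delta(n)/n^2$ lies between two positive constants for large $n$, and $H$ is undistorted if $\delta(n)=O(n)$. Neither property depends on the generating sets.

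The theorem contrasts with the situation inside $F$ itself, where Golan \cite{golan} has shown that no copy of $F$ is distorted. Our examples for the lower bound are a modification of the words $w_0^{-n}x_1^nw_0^n$ used by Burillo and Cleary. We also use two standard devices: counting breakpoints to bound word length from below (see, for instance, Guelman and Liousse \cite{gl}), and writing an element of a normal subgroup as a product of conjugates.

\begin{proof}[Proof of Theorem \ref{main}]
{\bf The lower bound for $F_x$.} Let $g_n=\tau_{n+1}(w_0^n)\in F_x$. By Proposition \ref{identity},
$$
g_n=w_0^n\,x_1^n\,w_0^{-n}\,\tau_1(w_0)^n\,x_1^{-n},
$$
so $|g_n|_C\le(K+4)n$.

On $(0,1)$ the slope of $w_0$ never increases, and it drops at $1/2$. By the chain rule, the slope of $w_0^n$ drops at each of the points $w_0^{-j}(1/2)=2^{-j-1}$ with $0\le j<n$. So $g_n$ has at least $n$ breakpoints inside each of $n+1$ unit intervals. The number of breakpoints is subadditive under composition, and each of $x_0^{\pm1},x_1^{\pm1}$ has at most two. Hence $|g_n|_x\ge n^2/2$, and
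$$
\delta(m)\ge\frac12\left\lfloor\frac m{K+4}\right\rfloor^2\qquad\text{for all }m.
$$

{\bf The upper bound for $F_x$.} For every $w\in F_w$ we have
\begin{equation}\label{conj}
wx_0w\ii=x_0\qquad\text{and}\qquad|wx_1w\ii|_x\le2K|w|_w+1,
\end{equation}
the second by Proposition \ref{identity} with $n=1$ and \eqref{lip}. Let $g=s_1\cdots s_n\in F_x$, where the $s_i$ are generators of $C$ or their inverses, and put $u_i=\pi(s_1\cdots s_i)$. Then $|u_i|_w\le n$ and $u_0=u_n=1$, so
$$
g=(u_0s_1u_1\ii)(u_1s_2u_2\ii)\cdots(u_{n-1}s_nu_n\ii).
$$
If $s_i\in F_w$, the $i$th factor is trivial. If $s_i\in F_x$, then $u_{i-1}=u_i$, and by \eqref{conj} the factor has length at most $2Kn+1$ in $F_x$. Hence
$$
\delta(n)\le2Kn^2+n.
$$

{\bf The subgroup $F_w$.} The retraction $\pi$ sends each generator of $C$ to a generator of $F_w$ or to the identity. So $|w|_w=|\pi(w)|_w\le|w|_C$ for all $w\in F_w$.
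\end{proof}

\section{Metric properties of $\autf$}\label{aut}

The upper bound in \cite{bc} is proved for $C$. For $\autf$ that paper shows that the inner automorphisms are at least quadratically distorted, and the result is quoted in this form in \cite{golan}. We now give the matching upper bound, of which we know no earlier proof. The underlying idea is that of \cite[Section 6]{bc}: only linearly many unit intervals matter, and each letter of a word accounts for a bounded number of subdivisions per unit interval.

This section, unlike the previous ones, relies on two substantial published results. The first identifies the automorphisms.

\begin{thm}[Brin \cite{brin}]
The maps $g\in\plpr$ with $g(t+1)=g(t)+1$ for all large $|t|$, acting on $F_x$ by conjugation, form a subgroup $\autpf$ of index two in $\autf$. Its quotient by the group $F_x$ of inner automorphisms is $T\times T$, where $T$ is Thompson's group on the circle.
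\end{thm}

In particular $\autpf$ contains $C$, and it is finitely generated because $F$ and $T$ are \cite{cfp}.

An interval is \emph{standard} if it has the form $[j2^{-k},(j+1)2^{-k}]$ with $j,k\in\zz$ and $k\ge0$. A standard interval is \emph{good} for a map $g$ if $g$ takes it affinely onto a standard interval, and \emph{bad} otherwise. The second result is the caret estimate, which we state in terms of intervals.

\begin{thm}[Burillo, Cleary and Stein {\cite[Theorems 1 and 3]{bcs}}]\label{carets}
There is a constant $L$ such that, if $f\in F$ and $[0,1]$ can be divided into $N$ intervals which are good for $f$, then $f$ has word length at most $LN$.
\end{thm}

\begin{thm}\label{full}
In $\autf$, the distortion of $F_x$ is exactly quadratic, and $F_w$ is undistorted.
\end{thm}

The statement about $F_w$ can also be deduced by projecting to $T$, in which $F$ is undistorted by Burillo, Cleary, Stein and Taback \cite{bcst}. Here one count gives both upper bounds.

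\begin{proof}
Subgroups of finite index are undistorted, so we work in $\autpf$, with a finite symmetric generating set $S$. The elements $g_n$ of Section \ref{distortion} have length $O(n)$ in $C$, hence also in $\autpf$. This gives the lower bound for $F_x$.

For any element of $\plpr$, all sufficiently short standard subintervals of a given $[j,j+1]$ are good, so only finitely many are bad. Since the elements of $S$ are eventually periodic, there is an integer $M\ge1$ such that for every $s\in S$:
\begin{enumerate}
\item[(a)] $|s(t)-t|\le M$ for all $t$;
\item[(b)] $s(t+1)=s(t)+1$ whenever $|t|\ge M$;
\item[(c)] each $[j,j+1]$ with $j\in\zz$ contains at most $M$ intervals which are bad for $s$.
\end{enumerate}
Let $g=s_n\cdots s_1$ with $s_i\in S$ and $n\ge1$. Put $R=Mn$, $h_0=1$ and $h_i=s_i\cdots s_1$.

Suppose that $I\subset[-R,R]$ is bad for $g$, and let $i\ge1$ be the first index such that $I$ is bad for $h_i$. Then $J=h_{i-1}(I)$ is a standard interval which is bad for $s_i$, and $J\subset[-2R,2R]$ by (a). The pair $(i,J)$ determines $I$. So by (c), the number of intervals in $[-R,R]$ which are bad for $g$ is at most
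$$
n\cdot4R\cdot M=4R^2.
$$
Divide $[-R,R]$ into unit intervals, and keep halving the pieces which are bad for $g$. Each step uses up one bad interval, so we end with at most $4R^2+2R$ pieces, all good.

If $g\in F_w$, the $2R$ unit intervals are all divided in the same way. So $[0,1]$ has at most $2R+1$ pieces, and $|g|_w\le L(2R+1)=O(n)$ by Theorem \ref{carets}.

Now let $g\in F_x$. If $|t|\ge R$, then $|h_{i-1}(t)|\ge M$ for $1\le i\le n$ by (a), so (b) gives $g(t+1)=g(t)+1$. Since $g$ is an integer translation near each end, it is therefore an integer translation on the whole of each of the rays $(-\infty,-R]$ and $[R,\infty)$. By (a), their images are $(-\infty,-p]$ and $[q,\infty)$ for some integers $p,q\ge0$. Under $\phi\ii$ these four rays become standard intervals, once the endpoint $0$ or $1$ is added, and the two translations become affine maps. Also $\phi\ii$ takes every standard interval affinely onto a standard interval. Thus $[0,1]$ is divided into at most $4R^2+2R+2$ intervals which are good for $\phi\ii g\phi$, and Theorem \ref{carets} gives
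$$
|g|_x\le L(4R^2+2R+2)=O(n^2).
$$
This is the upper bound for $F_x$.
\end{proof}

\end{document}
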